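\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Poisson formula for resonances from Green's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of Zworski's Poisson formula for resonances in even
dimensions \cite{Zw3}. The setting is the ``black box'' scattering of
Sj\"ostrand--Zworski \cite{SjZw1} in $\R^n$, $n\ge2$. The parity of $n$ will
play no role in the argument.

Let $B=B(0,R_0)$ and let $P$ be a self-adjoint operator, with domain
$\mathcal D$, on a Hilbert space
$\mathcal H=\mathcal H_{R_0}\oplus L^2(\R^n\setminus B)$. The hypotheses are
\begin{gather}
\mathbf 1_{\R^n\setminus B}\mathcal D=H^2(\R^n\setminus B),\qquad
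\mathbf 1_{\R^n\setminus B}P=-\Delta|_{\R^n\setminus B},\label{bb1}\\
\mathbf 1_B(P+i)^{-k_0}\ \text{is of trace class for some }k_0,\qquad
P\ge -C.\label{bb2}
\end{gather}
As in \cite{Zw3}, the physical half plane is $-\pi<\arg\lambda<0$. From there
$R(\lambda)=(P-\lambda^2)^{-1}:\mathcal H_{\rm comp}\to\mathcal D_{\rm loc}$
has a meromorphic continuation to the logarithmic plane (to $\C$ if $n$ is
odd). Its poles are the \emph{resonances}, and for $\lambda\ne0$ the
multiplicity $m(\lambda)$ is the rank of the polar part. The identity
$R(\lambda)^*=R(-\bar\lambda)$ gives $m(-\bar\lambda)=m(\lambda)$. For
$\lambda>0$, and in the physical half plane, $m(\lambda)$ is the dimension of
$\ker(P-\lambda^2)$.

With $U(t)$ and $U_0(t)$ the perturbed and free wave groups, the \emph{wave
trace} is the even distribution\footnote{The last term is printed with a plus
sign in \cite{Zw3}. The minus sign, as in \cite{Ch2}, makes $u$ vanish for
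$P=-\Delta$.}
\begin{equation}\label{u}
u(t)=\tr\big(U(t)-\mathbf 1_{\R^n\setminus B}U_0(t)\mathbf 1_{\R^n\setminus B}\big)
-\tr\mathbf 1_BU_0(t)\mathbf 1_B .
\end{equation}
When $n$ is odd, $u(t)=\sum m(\lambda)e^{i\lambda|t|}$ for $t\neq0$. This was
first obtained from Lax--Phillips theory by Bardos--Guillot--Ralston \cite{BGR},
Melrose \cite{Me1} and Sj\"ostrand--Zworski \cite{SjZw2}. A second proof, by
factorization of the scattering determinant, comes from Guillop\'e--Zworski
\cite{GuZw} and Zworski \cite{Zw2}. Sj\"ostrand \cite{Sj} then found a local
formula valid in all dimensions, and Zworski \cite{Zw3} adapted the
factorization to prove the global formula stated below.

The closest later work is that of Petkov--Zworski \cite{PeZw}, who estimate the
determinant from the physical side and deduce a semi-classical factorization
and a local trace formula. See also Bruneau--Petkov \cite{BrPe} for the spectral
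shift function, and Christiansen \cite{Ch2} for a complementary global formula.
The proofs by factorization start from a bound on the number of resonances,
divide out the zeros and poles, and estimate the remaining factor. In \cite{Zw3}
this takes determinant estimates on the non-physical sheet, the Gohberg--Krein
inequality, Weierstrass products, Cartan's minimum modulus theorem and
Carath\'eodory's inequality.

None of these is used here. We apply Green's identity to the logarithm of the
modulus of the determinant, with two test functions. The first turns an upper
bound for this logarithm into an integral bound for its absolute value, and
counts the resonances at the same time. The second is $e^{it\lambda}$ cut off to
a cone, and it gives the formula with an explicit remainder. The only estimate
of $R(\lambda)$ that we need is the one given by the spectral theorem.

The ingredients have known sources. Estimating the determinant in the physical
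half plane is the idea of \cite{PeZw}, and our estimate is a variant of those of
Melrose \cite{Me2} and Zworski \cite{Zw1}. Green's identity for $\log|f|$
underlies the formulas of Jensen, Carleman and Levin \cite[Chap.~1]{GoOs}, and
Hager--Sj\"ostrand \cite{HaSj} use it to count eigenvalues. Our first test
function is supported in the tangent discs of Levin's formula. Almost analytic
cut-offs appear in the proof of Sj\"ostrand's trace formula \cite{Sj}.

\begin{thm}[Zworski \cite{Zw3}]\label{main}
Suppose that $P$ satisfies \eqref{bb1} and \eqref{bb2}, and let $\sigma$ be its
scattering phase. For $0<\rho<\pi/2$ put
$\Lambda_\rho=\{|\arg\lambda|<\rho\}\cup\{|\arg\lambda+\pi|<\rho\}$, and let
$\psi\in C_c^\infty(\R;[0,1])$ equal $1$ near $0$. Then, as distributions on
$\R\setminus\{0\}$,
\begin{equation}\label{poisson}
\begin{split}
u(t)={}&\sum_{\lambda\in\Lambda_\rho}m(\lambda)e^{i\lambda|t|}
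+\sum_{\substack{\lambda^2\in\sigma_{\rm pp}(P)\cap(-\infty,0)\\ \Im\lambda<0}}
m(\lambda)e^{i\lambda|t|}\\
&+m(0)+2\int_0^\infty\psi(\lambda)\sigma'(\lambda)\cos t\lambda\,d\lambda
+v_{\rho,\psi}(t),
\end{split}
\end{equation}
where $v_{\rho,\psi}\in C^\infty(\R\setminus\{0\})$ and
$\partial_t^jv_{\rho,\psi}(t)=O(|t|^{-N})$ as $|t|\to\infty$, for all $j$ and $N$.
\end{thm}

The normalization of $\sigma$ and the number $m(0)$ are those of the
Birman--Krein formula, recalled in \eqref{bk} below.

\section{Proof of the Poisson formula}

We quote four standard facts of scattering theory, all of which also serve as
background in \cite{Zw3}.\footnote{Several of the references have
$\Im\lambda>0$ as the physical half plane. To convert, take adjoints at
$\bar\lambda$. The sign of $\omega$ in \eqref{A} does not affect the
determinant.}

\smallskip
(i) The scattering matrix $S(\lambda)=I+A(\lambda)$ acts on
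$L^2(\mathbb S^{n-1})$ and is unitary for $\lambda>0$. For suitable
$\chi_1,\chi_2\in C_c^\infty(\R^n)$, equal to $1$ near $\overline B$,
\begin{equation}\label{A}
\begin{gathered}
A(\lambda)=c_n\lambda^{n-2}B_1(\bar\lambda)^*R(\lambda)B_2(\lambda),\\
B_j(\lambda)f(z)=\int_{\mathbb S^{n-1}}
[\Delta_z,\chi_j]e^{i\lambda\langle z,\omega\rangle}f(\omega)\,d\omega ,
\qquad z\in\R^n ,
\end{gathered}
\end{equation}
see \cite[Proposition 2.1]{PeZw}. The determinant $s(\lambda)=\det S(\lambda)$
is meromorphic on the logarithmic plane, and unitarity gives
$s(\lambda)\overline{s(\bar\lambda)}=1$. The scattering phase satisfies
$\sigma'=(i/2\pi)s'/s$ on $(0,\infty)$.

(ii) In $0<\arg\lambda<\pi/2$ the poles of $s$ are the resonances, and the order
of the pole at $\zeta$ is $m(\zeta)$. See \cite[Theorem 4.5]{ChHi} for even $n$
and \cite[Sect.~4.4]{DyZw} for odd $n$.

(iii) Resonances do not accumulate at $0$ within a sector of finite opening
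\cite{Va}, \cite{Vo}. In particular $P$ has finitely many negative eigenvalues.
This is needed already for the sums in \eqref{poisson} to have a meaning.

(iv) The function $\sigma'$ is integrable near $0$, the measure
\[
d\mu=\sigma'(\lambda)\,d\lambda+\sum_{\zeta>0}m(\zeta)\delta_\zeta
\qquad\text{on }(0,\infty)
\]
is a tempered distribution, and the Birman--Krein formula holds
\cite[Sect.~1]{Ch1}:
\begin{equation}\label{bk}
u(t)=2\Re\int_0^\infty e^{it\lambda}\,d\mu(\lambda)
+\sum_{\kappa>0}m(-i\kappa)\big(e^{\kappa t}+e^{-\kappa t}\big)+m(0).
\end{equation}

\smallskip
Write $\lambda=x+iy$, let $Q=\{x>0,\ y\ge0\}$, and put
\[
w(\lambda)=-\log|s(\lambda)|=\log|s(\bar\lambda)| .
\]
Since $s$ is meromorphic and not identically zero, $w$ is integrable on compact
subsets of $\overline Q\setminus\{0\}$. By \eqref{A}, the function
$1/s(\lambda)=\overline{s(\bar\lambda)}$ is holomorphic in the interior of $Q$,
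so (ii) gives $\Delta w=2\pi\sum m(\zeta)\delta_\zeta$ there. On the positive
axis $|s|=1$. Hence $w$ is smooth near that axis, and on it $w=0$ and
$\partial_yw=\Re(-is'/s)=-2\pi\sigma'$. Green's identity on $Q$, with the real
resonances added to both sides, now reads
\begin{equation}\label{green}
\sum_{\zeta\in Q}m(\zeta)F(\zeta)=\int_0^\infty F\,d\mu
+\frac1{2\pi}\int_Qw\,\Delta F\,dx\,dy,\qquad F\in C_c^2(\{x>0\}).
\end{equation}

We first bound $w$ from above. The operators $B_j(\lambda)$ are entire in
$\lambda$, with norms at most $Ce^{C|\lambda|}$. Let $Y$ run through an
orthonormal basis of spherical harmonics, and let $\ell=\ell(Y)$ be the degree.
The coefficient of $\lambda^q$ in the kernel of $B_2(\lambda)$ is a polynomial
of degree at most $q$ in $\omega$, so $B_2(\lambda)Y$ vanishes to order $\ell$
at $\lambda=0$. The Schwarz lemma on the disc of radius $e|\lambda|$ gives
$\|B_2(\lambda)Y\|\le Ce^{C|\lambda|-\ell}$. For $x,y>0$ the spectral theorem
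gives $\|R(\bar\lambda)\|\le1/(2xy)$, and therefore
\[
\|A(\bar\lambda)Y\|\le (xy)^{-1}e^{C|\lambda|-\ell},\qquad |\lambda|\ge1 .
\]
Hadamard's inequality, which passes from matrices to trace class operators by
truncation, says that $|\det(I+A)|\le\prod_Y(1+\|AY\|)$. For $0<p\le1$ we also
have $\log(1+a)\le a^p/p$ when $a\geq0$, and
$\sum_Ye^{-p\ell}\le C\sum_{\ell\ge0}(1+\ell)^{n-2}e^{-p\ell}\le Cp^{1-n}$.
The choice $p=1/(2|\lambda|)\le1/2$ yields
\begin{equation}\label{upper}
w(\lambda)\le\frac1p\sum_Y\|A(\bar\lambda)Y\|^p
\le C|\lambda|^n\big(1+(xy)^{-1/2}\big),\qquad x,y>0,\ \ |\lambda|\ge1 .
\end{equation}
Write $w=w_+-w_-$ with $w_\pm=\max(\pm w,0)$. Integrating \eqref{upper} in polar
coordinates we get
\begin{equation}\label{plus}
\int_{Q\cap\{|\lambda|>1\}}w_+|\lambda|^{-k-2}\,dx\,dy<\infty,\qquad k>n .
\end{equation}

Our first test function controls $w_-$ and the resonances together. Since $\mu$
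is tempered, there is an $L$ such that
\begin{equation}\label{temp}
\Big|\int_0^\infty f\,d\mu\Big|\le C\sum_{j\le L}\sup_{x>0}(1+x)^L|f^{(j)}(x)|,
\qquad f\in C_c^L((0,\infty)).
\end{equation}
Fix an integer $k>\max(L,n)$, and a function $\theta\in C^\infty(\C;[0,1])$
equal to $0$ for $|\lambda|\le1$ and to $1$ for $|\lambda|\ge2$. For
$0<\epsilon<1$ put
\[
F_\epsilon=\theta\,(h-\epsilon)_+^k,\qquad h(\lambda)=\Re(1/\lambda).
\]
The set $\{h>\epsilon\}$ is a disc in $\{x>0\}$ tangent to the imaginary axis at
$0$, so $F_\epsilon\in C_c^{k-1}(\{x>0\})$. As $h$ is harmonic and
$|\nabla h|=|\lambda|^{-2}$,
\[
0\le\Delta F_\epsilon=k(k-1)(h-\epsilon)_+^{k-2}|\lambda|^{-4}
\le k^2|\lambda|^{-k-2},\qquad|\lambda|>2 .
\]
Let $Q_0=Q\cap\{1\le|\lambda|\le2\}$ and $Q_1=Q\cap\{|\lambda|>2\}$. Then
\eqref{green} becomes
\[
2\pi\sum_{\zeta\in Q}m(\zeta)F_\epsilon(\zeta)+\int_{Q_1}w_-\Delta F_\epsilon
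=2\pi\int_0^\infty F_\epsilon\,d\mu+\int_{Q_0}w\,\Delta F_\epsilon
+\int_{Q_1}w_+\Delta F_\epsilon .
\]
The three terms on the right are bounded uniformly in $\epsilon$. For the first
we use \eqref{temp}: on the positive axis the derivatives of
$\theta(x)(x^{-1}-\epsilon)_+^k$ of order less than $k$ are $O((1+x)^{-k})$. For
the second, $w$ is integrable on $Q_0$ and $\Delta F_\epsilon$ is uniformly
bounded there. For the third we use \eqref{plus}. The two terms on the left are
non-negative, so monotone convergence as $\epsilon\to0$ gives
\[
\sum_{\zeta\in Q_1}m(\zeta)h(\zeta)^k
+\int_{Q_1}w_-h^{k-2}|\lambda|^{-4}\,dx\,dy<\infty .
\]
In the cone $\Gamma=\{0\le\arg\lambda<\rho\}$ we have
$h\ge|\lambda|^{-1}\cos\rho$. Together with (iii) and \eqref{plus} this proves
that, for every $\delta>0$,
\begin{equation}\label{key}
\sum_{\zeta\in\Gamma}m(\zeta)|\zeta|^{-k}<\infty,\qquad
\int_{\Gamma\cap\{|\lambda|>\delta\}}|w|\,|\lambda|^{-k-2}\,dx\,dy<\infty .
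\end{equation}

We turn to the second test function. Let $\tilde\psi\in C_c^\infty(\C)$ be an
almost analytic extension of $\psi$, equal to $1$ near $0$. Thus
$\tilde\psi=\psi$ on $\R$, and $\bar\partial\tilde\psi$ vanishes to infinite
order on $\R$.\footnote{Borel's construction gives one:
$\tilde\psi=\sum_j\psi^{(j)}(x)(iy)^j\gamma(y/\epsilon_j)/j!$, where
$\gamma\in C_c^\infty(\R)$ equals $1$ near $0$ and $\epsilon_j\to0$ fast
enough.} Let $\beta$ be a smooth function of $\arg\lambda$, supported in
$|\arg\lambda|<\rho$ and equal to $1$ for $|\arg\lambda|\le\rho/2$. Then
$\eta=(1-\tilde\psi)\beta$ is smooth on $\C$, vanishes near $0$, has bounded
derivatives, and equals $1-\psi$ on the positive axis.

For $\phi\in C_c^\infty((0,\infty))$, the entire function
$\Phi(\lambda)=\int\phi(t)e^{it\lambda}\,dt$ and all its derivatives decrease
rapidly in $y\ge0$. Apply \eqref{green} to
$F=\eta\,\Phi\,(1-\theta(\lambda/r))$ and let $r\to\infty$. We may pass to the
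limit by \eqref{key} and because $\mu$ is tempered. The result is the following
identity of distributions in $t>0$:
\[
\sum_{\zeta\in\Gamma}m(\zeta)\eta(\zeta)e^{it\zeta}
=\int_0^\infty(1-\psi)e^{it\lambda}\,d\mu
+\frac1{2\pi}\int_\Gamma w\,\Delta(\eta e^{it\lambda})\,dx\,dy .
\]
Since $\eta+\psi=1$ at the real resonances, it can be rewritten as
\begin{gather}
\int_0^\infty e^{it\lambda}\,d\mu=\sum_{\zeta\in\Gamma}m(\zeta)e^{it\zeta}
+\int_0^\infty\psi\,\sigma'e^{it\lambda}\,d\lambda-E(t),\label{half}\\
E(t)=\sum_{\zeta\in\Gamma\setminus\R}m(\zeta)(1-\eta(\zeta))e^{it\zeta}
+\frac1{2\pi}\int_\Gamma w\,(\Delta\eta+4it\,\bar\partial\eta)\,
e^{it\lambda}\,dx\,dy.\label{E}
\end{gather}

It remains to estimate $E$. For every $M$, all $\lambda\in\Gamma$ and all
resonances $\zeta\in\Gamma\setminus\R$,
\[
|\Delta\eta(\lambda)|+|\bar\partial\eta(\lambda)|\le C_M(y/|\lambda|)^M,\qquad
|1-\eta(\zeta)|\le C_M(\Im\zeta/|\zeta|)^M .
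\]
Where the argument is at least $\rho/2$, this holds because the left sides are
bounded. In the rest of $\Gamma$ we have $1-\eta=\tilde\psi$. There the first
inequality follows from almost analyticity and compact support, and the second
holds because $\operatorname{supp}\tilde\psi$ contains only finitely many of the
$\zeta$. Now $y^Me^{-ty}\le C_Mt^{-M}$, so for $M\ge j+k+2$ the bounds
\eqref{key} allow us to differentiate \eqref{E} $j$ times under the sum and the
integral, and they give
\begin{equation}\label{Eest}
|\partial_t^jE(t)|\le C_{j,M}(1+t)\,t^{-M},\qquad t>0 .
\end{equation}

Finally we insert \eqref{half} in \eqref{bk}. The resonances in $\Lambda_\rho$
are the resonances $\zeta\in\Gamma$ and their reflections $-\bar\zeta$, so twice
the real part of the sum in \eqref{half} is the first sum in \eqref{poisson}.
The terms $m(-i\kappa)e^{\kappa t}$ make up the second. As $u$ is even, we obtain
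\eqref{poisson} with
\begin{equation}\label{v}
v_{\rho,\psi}(t)=\sum_{\kappa>0}m(-i\kappa)e^{-\kappa|t|}-2\Re E(|t|).
\end{equation}
The sum here is finite, so by \eqref{Eest} the function $v_{\rho,\psi}$ is smooth
for $t\ne0$ and decreases rapidly with all its derivatives. This proves
Theorem~\ref{main}.\qed

\section{Some consequences}

The applications in \cite[Sect.~3]{Zw3} combine Theorem~\ref{main} with a
polynomial bound on the number of resonances in $\Lambda_\rho$. Such a bound is
contained in \eqref{key}, and its exponent can be read off from the growth of
$\mu$.

\begin{thm}
Suppose that $P$ satisfies \eqref{bb1} and \eqref{bb2}, and that
$\mu((0,r])=O(r^q)$ as $r\to\infty$, for some $q\ge n$. Then for all $k>q$ and
$0<\rho<\pi/2$,
\[
\sum\{m(\lambda):\lambda\in\Lambda_\rho,\ |\lambda|\le r\}\le C_{k,\rho}\,r^k .
\]
\end{thm}

\begin{proof}
The function $F_\epsilon$ is of class $C^2$ for every real $k>2$. In the proof of
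\eqref{key}, the only use of the conditions that $k$ be an integer and exceed $L$
was to bound $\int F_\epsilon\,d\mu$. This integral equals
$-\int_1^\infty F_\epsilon'(x)\mu((0,x])\,dx$, and $|F_\epsilon'(x)|\le Cx^{-k-1}$
uniformly in $\epsilon$. Hence it is bounded, and \eqref{key} holds, for every
$k>q$.
\end{proof}

Bounds of this kind, without the loss in the exponent, are due to
Sj\"ostrand--Zworski \cite{SjZw1} and Vodev \cite{Vo}. They are an input in
\cite{Zw3}, while here a sufficient bound comes from the same identity as the
trace formula.

We also note that the shape of $\Lambda_\rho$ is immaterial. Take any family of
resonances with $\Im\zeta\ge c|\zeta|>0$ and a polynomially bounded counting
function. The argument for \eqref{Eest} shows that its contribution is smooth for
$t\neq0$ and rapidly decreasing, so it can be moved freely between the first sum
in \eqref{poisson} and the remainder \eqref{v}.

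\end{document}
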